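\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ann}{ann}

\begin{document}
\title{Projectivity of Baer Modules over Noncommutative Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Baer module, Goldie ring, divisible module, Ulm submodule, Weyl algebra.}
\subjclass[2020]{Primary 16E30. Secondary 16D40, 16P40, 16U20}

\begin{abstract}
Let $R$ be a prime right Goldie ring. A right $R$-module $B$ is a Baer module if $\Ext^1_R(B,T)=0$ for every torsion module $T$. We show that all Baer modules are projective if the Ulm lengths of the finitely presented left $R$-modules are bounded by an integer. It follows that the Baer splitting problem has a positive answer over: $(i)$~Weyl algebras. $(ii)$~Prime factor rings of enveloping algebras of finite-dimensional Lie algebras. $(iii)$~Prime group algebras of polycyclic-by-finite groups. $(iv)$~Prime noetherian algebras over an uncountable field that are spanned by the ordered monomials in finitely many elements. We also determine exactly which hereditary noetherian prime rings, and which chain domains, have only projective Baer modules. The case of commutative domains is due to Angeleri H\"ugel, Bazzoni and Herbera (2008).
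\end{abstract}

\maketitle

\section{Introduction}

Angeleri H\"ugel, Bazzoni and Herbera \cite{ABH} proved that a module $B$ over a commutative domain is projective whenever $\Ext^1(B,T)=0$ for all torsion modules $T$. Modules with this vanishing property are called \emph{Baer modules}, and the question of their projectivity is the \emph{Baer splitting problem}. The same question can be asked over any right Ore domain and, more generally, over any prime right Goldie ring. Our purpose is to answer it for several of the main classes of noncommutative noetherian algebras. As far as we know, the answer was unknown even for the first Weyl algebra over $\mathbb C$.

The problem comes from abelian groups. In 1936, Baer \cite{Baer} asked which torsion-free groups $B$ force the torsion subgroup $t(G)$ to be a direct summand of $G$ whenever $G/t(G)\cong B$. He showed that the countable ones are free, and Griffith \cite{Gr} removed the countability assumption in 1969. Kaplansky \cite{Ka} had meanwhile posed the problem for commutative domains. Eklof and Fuchs \cite{EF} solved it for valuation domains, and their set-theoretic method, developed further with Shelah \cite{EFS}, prepared the general solution in \cite{ABH}. A second proof appears in \cite{AH}. Recent work treats commutative rings with zero-divisors \cite{ZK,ZD}. An analogous notion has been studied for tame hereditary finite-dimensional algebras, where non-projective Baer modules abound \cite{AHT}.

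\medskip

Over a commutative domain, the solution consists of three statements:

$(a)$ Baer modules are flat and have projective dimension $\le1$ \cite{Ka}.

$(b)$ Baer modules are filtered by countably generated Baer modules \cite{EFS}.

$(c)$ Countably generated Baer modules are projective \cite{ABH}.

\medskip

The proofs of $(a)$ and $(c)$ use the torsion modules $R/rR$, which are annihilated by a nonzero ideal. A simple ring has no nonzero modules of this kind, and both statements can fail without commutativity. Over the principal ideal domains of Cozzens \cite{Co}, for instance, every module is a Baer module.

We will see that the Baer \emph{right} modules are controlled by the finitely presented \emph{left} modules. For a left module $N$, let $u(N)=\bigcap_s sN$, where $s$ ranges over the regular elements. Let $R$ be a prime right Goldie ring that is not artinian. We show that all Baer right $R$-modules are flat if and only if no nonzero finitely presented left module is divisible (Proposition~\ref{flat}). They are all projective if some iterate $u^n$ vanishes on all finitely presented left modules (Theorem~\ref{criterion}). The rest of the paper is devoted to verifying this condition. We obtain that all Baer modules are projective over each of the following prime rings (Theorem~\ref{main}):

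\medskip

$(i)$ Noetherian algebras over an uncountable field that are spanned by the ordered monomials in finitely many elements.

$(ii)$ Algebras over any field with a filtration by finite-dimensional subspaces whose associated graded algebra is a finite module over a finitely generated central graded subalgebra. These include the Weyl algebras and the prime factor rings of enveloping algebras of finite-dimensional Lie algebras.

$(iii)$ Group rings of polycyclic-by-finite groups over a field or over $\mathbb Z$, and quantum tori.

$(iv)$ Rings satisfying a polynomial identity.

\medskip

For two further classes we obtain a necessary and sufficient condition. Over a non-artinian hereditary noetherian prime ring, all Baer right modules are projective exactly when no simple left module is injective (Theorem~\ref{hnp}). Over a chain domain that is not a division ring, they are all projective exactly when the ring has no smallest nonzero ideal (Theorem~\ref{chain}). We do not obtain such a characterization for arbitrary prime noetherian rings; see Remark~\ref{open}.

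The hypotheses on $R$ become stronger as the paper proceeds. Section~\ref{s2} needs only a prime right Goldie ring. Its method adapts \cite{ABH,BH} in the countable case and \cite{EF,EFS} in the uncountable case. In Section~\ref{s3}, the ring is Goldie on both sides. Section~\ref{s4} treats noetherian algebras over an uncountable field, and Section~\ref{s5} removes the restriction on the field for filtered algebras and crossed products.

\smallskip

Throughout, $S$ is the set of regular elements of $R$, and $Q=R[S^{-1}]$ is its classical right ring of quotients. A module is \emph{torsion} if each of its elements is annihilated by an element of $S$. A left module $N$ is \emph{divisible} if $sN=N$ for every $s\in S$. We put $u^0(N)=N$ and $u^{n+1}(N)=u(u^n(N))$, and say that $N$ has \emph{Ulm length} $\le n$ if $u^n(N)=0$. The injective envelope of $M$ is $E(M)$, and ``noetherian'' means right and left noetherian. A prime artinian ring is simple artinian, so all its modules are projective. We exclude this trivial case until the final theorem.

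\section{Prime right Goldie rings}\label{s2}

\emph{Throughout this section, $R$ is a prime right Goldie ring that is not artinian.} We will use the following facts.

\begin{itemize}
\item[(1)] A right ideal is essential if and only if it contains a regular element. In particular, every nonzero ideal contains a regular element. An element with zero right annihilator is regular. The right modules $R/sR$, for $s\in S$, and $E(M)/M$ are torsion \cite[Chapters 6 and 7]{GW}.

\item[(2)] An element $x$ of a left module $N$ lies in $u(N)$ if and only if $t\otimes x=0$ in $T\otimes_RN$ for all torsion right modules $T$ and all $t\in T$. Consequently $u(N)$ is a submodule of $N$.

[Proof: If $ts=0$ and $x=sy$, then $t\otimes x=0$. For the converse, use $R/sR\otimes_RN\cong N/sN$. The last assertion follows from $t\otimes rx=tr\otimes x$.]

\item[(3)] Every morphism $N\to N'$ maps $u(N)$ into $u(N')$. Hence, if $M\subseteq N$, $u^a(N/M)=0$ and $u^b(M)=0$, then $u^{a+b}(N)=0$.

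\item[(4)] If $N$ is annihilated by a nonzero ideal, then $u(N)=0$. Moreover, $u({}_RR)=0$.

[Proof: The first assertion follows from (1). By (2), $u(R)=\bigcap_ssR$ is a two-sided ideal. If it is nonzero, it contains a regular element $c$. Then $c\in c^2R$, so $c$ is invertible and $u(R)=R$. Thus all regular elements are invertible, and $R=Q$ is artinian.]
\end{itemize}

All matrices in this section have entries in $R$ and only finitely many nonzero entries in each column. An $I\times J$ matrix $A=(a_{ij})$ defines a morphism of free right modules $d_A\colon R^{(J)}\to R^{(I)}$, $v\mapsto Av$. It also acts on rows $x\in M^I$, for a right module $M$, by $x\mapsto xA\in M^J$. Similarly, it acts on columns $v\in N^{(J)}$, for a left module $N$, by $v\mapsto Av\in N^{(I)}$. We call $A$ a \emph{Baer matrix} if the map $T^I\to T^J$, $x\mapsto xA$, is onto for every torsion right module $T$.

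The direct sum argument in the next proof is of the kind used by Bazzoni and Herbera \cite{BH}.

\begin{lemma}\label{finite}
Let $A$ be an $I\times J$ Baer matrix. To each finite subset $X\subseteq I$ one can associate a finite subset $\varphi(X)\subseteq J$, with $\varphi(\emptyset)=\emptyset$, having the following property. If $N$ is any left module, $v\in N^{(J)}$ and $Av$ is supported in $X$, then $v_j\in u(N)$ for every $j\notin\varphi(X)$.
\end{lemma}

\begin{proof}
For $j\in J$ and $s\in S$, let $y^{j,s}\in(R/sR)^J$ be the row with $1+sR$ in position $j$ and zero elsewhere. Let $\varphi(X)$ be the set of those $j$ for which, for some $s=s_j$, the equation $xA=y^{j,s}$ has no solution $x\in(R/sR)^I$ vanishing on $X$. As $A$ is a Baer matrix, $\varphi(\emptyset)=\emptyset$.

Set $T=\bigoplus_{j\in\varphi(X)}R/s_jR$. The rows $y^{j,s_j}$ are the components of a single row $y\in T^J$. Choose $x\in T^I$ with $xA=y$. For each $j\in\varphi(X)$, the $j$-th component of $x$ solves the equation with right-hand side $y^{j,s_j}$, so it does not vanish on $X$. But the finitely many elements $x_i\in T$, $i\in X$, have only finitely many nonzero components. Therefore $\varphi(X)$ is finite.

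Now suppose that $Av$ is supported in $X$, and let $j\notin\varphi(X)$ and $s\in S$. Choose a solution $x$ of $xA=y^{j,s}$ vanishing on $X$. In $R/sR\otimes_RN=N/sN$ we have
$$v_j+sN=\sum_{l\in J}(xA)_l\otimes v_l=\sum_{i\in I}x_i\otimes(Av)_i=0.$$
Hence $v_j\in u(N)$.
\end{proof}

\begin{lemma}\label{matrix}
If $A$ is a Baer matrix, then $d_A$ is injective and its cokernel is a Baer module. Every Baer right module arises in this way.
\end{lemma}

\begin{proof}
Injectivity follows from (4) and Lemma~\ref{finite}, applied with $N=R$ and $X=\emptyset$. Whenever $d_A$ is injective with cokernel $B$, the group $\Ext^1_R(B,T)$ is the cokernel of $T^I\to T^J$. This proves the first statement.

Let $B$ be a Baer module. For every right module $M$, (1) gives $\Ext^2_R(B,M)\cong\Ext^1_R(B,E(M)/M)=0$. So there is an exact sequence $0\to P\to F\to B\to0$ with $F$ free and $P$ projective. Adding the same sufficiently large free module to $P$ and $F$, we may assume that $P$ is free. The matrix of $P\to F$ is then a Baer matrix.
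\end{proof}

\begin{proposition}\label{flat}
The following conditions are equivalent:

$(i)$ Every Baer right $R$-module is flat.

$(ii)$ Every finitely presented Baer right $R$-module is projective.

$(iii)$ No nonzero finitely presented left $R$-module is divisible.
\end{proposition}

\begin{proof}
$(i)\Rightarrow(ii)$ Finitely presented flat modules are projective.

$(ii)\Rightarrow(iii)$ Let $N$ be divisible and finitely presented, say $N$ is the cokernel of $R^l\to R^m$, $x\mapsto xA$. By (2), $T\otimes_RN=0$ for every torsion module $T$. This says that $A$ is a Baer matrix. By Lemma~\ref{matrix} and $(ii)$, $A$ has a left inverse. Hence $N=0$.

$(iii)\Rightarrow(i)$ Let $B$ be the cokernel of $d_A$, with $A$ a Baer matrix. For a left module $L$, the group $\Tor_1^R(B,L)$ consists of the columns $w\in L^{(J)}$ with $Aw=0$. Let $w$ be such a column, and let $Y$ be its support. Let $N$ be the left module with generators $v_j$, $j\in Y$, and relations $\sum_{j\in Y}a_{ij}v_j=0$, $i\in I$. Only finitely many of these relations are nontrivial, so $N$ is finitely presented. By Lemma~\ref{finite} with $X=\emptyset$, all the generators lie in $u(N)$. Thus $N$ is divisible, and so $N=0$. Since $v_j\mapsto w_j$ defines a morphism $N\to L$, we get $w=0$.
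\end{proof}

We turn to projectivity, beginning with the countable case.

\begin{proposition}\label{countable}
Suppose that there is $n\ge1$ such that $u^n(N)=0$ for every finitely presented left module $N$. If $A$ is an $I\times J$ Baer matrix with $I$ and $J$ countable, then $d_A$ has a left inverse.
\end{proposition}

\begin{proof}
We divide the proof into three steps.

\smallskip

\emph{Step 1: For every finite $X\subseteq I$ there is a finite $\psi(X)\subseteq J$, with $\psi(\emptyset)=\emptyset$, such that, if $v\in N^{(J)}$ and $Av$ is supported in $X$, then $v_j\in u^n(N)$ for all $j\notin\psi(X)$.}

Put $Y_1=\varphi(X)$. Given $Y_m$, let $X_m$ be the union of $X$ and the supports of the columns of $A$ indexed by $Y_m$, and put $Y_{m+1}=Y_m\cup\varphi(X_m)$. All these sets are finite, and they are empty if $X$ is empty. We show by induction that $v_j\in u^m(N)$ for $j\notin Y_m$.

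The case $m=1$ is Lemma~\ref{finite}. Assume the assertion for $m$, and let $w$ be obtained from $v$ by replacing the entries indexed by $Y_m$ with zero. Then $w$ has entries in $u^m(N)$, and $Aw=Av-A(v-w)$ is supported in $X_m$. Applying Lemma~\ref{finite} to the module $u^m(N)$, we get $v_j=w_j\in u^{m+1}(N)$ for $j\notin Y_{m+1}$. Take $\psi(X)=Y_n$.

\smallskip

\emph{Step 2: Let $X\subseteq I$ and $Y\subseteq J$ be finite, let $M$ be any right module, and let $y\in M^J$ vanish on $\psi(X)$. Then there is $x\in M^I$, vanishing on $X$, such that $xA$ and $y$ agree on $Y$.}

Let $N$ be the finitely presented left module with generators $v_j$, $j\in Y$, and relations $\sum_{j\in Y}a_{ij}v_j=0$ for $i\in I\setminus X$. Put $v_j=0$ for $j\notin Y$. Then $Av$ is supported in $X$. For $j\in Y\setminus\psi(X)$, Step 1 gives $v_j\in u^n(N)=0$. In other words, there is a row $r^j\in R^{(I)}$, vanishing on $X$, such that the restriction of $r^jA$ to $Y$ is the $j$-th unit row. Take $x=\sum_{j\in Y\setminus\psi(X)}y_jr^j$.

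\smallskip

\emph{Step 3: The map $M^I\to M^J$ is onto for every right module $M$.}

Choose ascending chains of finite sets $I_m$ and $J_m$, with unions $I$ and $J$, such that $I_0=J_0=\emptyset$ and $\psi(I_m)\subseteq J_m$. Let $y^0\in M^J$. Suppose that $y^m$ has been defined and vanishes on $J_m$. By Step 2, there is $x^m$ vanishing on $I_m$ such that $y^{m+1}:=y^m-x^mA$ vanishes on $J_{m+1}$. The sum $x=\sum_mx^m$ is finite in each coordinate. Since the columns of $A$ have finite support, $xA=y^0$.

\smallskip

Apply Step 3 to $M=R^{(J)}$ and the row of its basis elements. The resulting $x$ defines a left inverse of $d_A$.
\end{proof}

To remove the countability assumption, we need Shelah's singular compactness theorem \cite{Sh} in the following form; see \cite[Theorem~IV.3.7]{EM} or \cite[Theorem~7.29]{GT}.

\begin{itemize}
\item[(5)] Let $\kappa$ be a singular cardinal, and let $M$ be a module, over any ring, generated by $\kappa$ elements. Suppose that, for each uncountable regular $\lambda<\kappa$, there is a family of projective submodules of $M$, each generated by fewer than $\lambda$ elements, with two properties: it is closed under unions of well-ordered chains of length $<\lambda$, and every subset of $M$ of cardinality $<\lambda$ is contained in one of its members. Then $M$ is projective.
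\end{itemize}

\begin{theorem}\label{criterion}
Suppose that there is $n\ge1$ such that $u^n(N)=0$ for every finitely presented left $R$-module $N$. Then every Baer right $R$-module is projective.
\end{theorem}

\begin{proof}
By Lemma~\ref{matrix}, it suffices to show that $d_A$ has a left inverse for every $I\times J$ Baer matrix $A$. We use induction on $\kappa=|I|+|J|$. By Proposition~\ref{countable}, we may assume that $\kappa$ is uncountable. Let $B$ be the cokernel of $d_A$.

Call a pair of subsets $I'\subseteq I$, $J'\subseteq J$ \emph{closed} if the columns of $A$ indexed by $J'$ are supported in $I'$, and $\varphi(X)\subseteq J'$ for every finite $X\subseteq I'$. The pair $(\emptyset,\emptyset)$ is closed, and unions of chains of closed pairs are closed. Every pair of infinite cardinality is contained in a closed pair of the same cardinality.

If $(I',J')$ is closed, then the $I'\times J'$ submatrix $A'$ of $A$ is a Baer matrix: extend a given row by zero, solve the equation for $A$, and restrict the solution to $I'$. Moreover, Lemma~\ref{finite} for $N=R$ shows that $d_A^{-1}(R^{(I')})=R^{(J')}$. Hence the image $B(I')$ of $R^{(I')}$ in $B$ is isomorphic to the cokernel of $d_{A'}$. By induction, $B(I')$ is projective when $|I'|+|J'|<\kappa$.

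\smallskip

\emph{Case 1: $\kappa$ is singular.} Put $M=B\oplus R^{(I)}\oplus R^{(J)}$. For an uncountable regular $\lambda<\kappa$, consider the submodules $B(I')\oplus R^{(I')}\oplus R^{(J')}$, where $(I',J')$ is closed and has cardinality $<\lambda$. They are projective. Because of the last two summands, a chain of such submodules comes from a chain of closed pairs. The hypotheses of (5) are therefore satisfied. So $M$ is projective, hence so is $B$, and $d_A$ splits.

\smallskip

\emph{Case 2: $\kappa$ is regular.} Write $(I,J)$ as the union of a continuous chain of closed pairs $(I_\alpha,J_\alpha)$, $\alpha<\kappa$, each of cardinality $<\kappa$, starting with $(\emptyset,\emptyset)$. For $\alpha<\beta$, let $A_{\alpha\beta}$ be the submatrix with rows $I_\beta\setminus I_\alpha$ and columns $J_\beta\setminus J_\alpha$. Let $W$ be the set of those $\alpha$ for which some $A_{\alpha\beta}$ is not a Baer matrix. By the above, $0\notin W$.

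We claim that $W$ is not stationary. Suppose that it is. For each $\alpha\in W$, choose $\alpha^*>\alpha$, a torsion module $T_\alpha$, and a row $y^\alpha$ over $T_\alpha$, indexed by $J_{\alpha^*}\setminus J_\alpha$, that is not of the form $xA_{\alpha\alpha^*}$. Intersecting $W$ with a closed unbounded set, we get a stationary set $W'$ such that $\alpha^*<\gamma$ whenever $\alpha<\gamma$ are in $W'$. The sets $J_{\alpha^*}\setminus J_\alpha$, $\alpha\in W'$, are pairwise disjoint. Hence the rows $y^\alpha$, extended by zero, are the components of a row $y\in T^J$, where $T=\bigoplus_{\alpha\in W'}T_\alpha$.

Choose $x\in T^I$ with $xA=y$. The ordinals $\gamma$ such that $x_i\in\bigoplus_{\alpha\in W',\,\alpha<\gamma}T_\alpha$ for all $i\in I_\gamma$ form a closed unbounded set. Take such a $\gamma$ in $W'$. The $T_\gamma$-component of $x$ vanishes on $I_\gamma$. Its restriction $x'$ to $I_{\gamma^*}\setminus I_\gamma$ therefore satisfies $x'A_{\gamma\gamma^*}=y^\gamma$. This contradiction proves the claim.

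Passing to a closed unbounded subchain, we may now assume that every $A_{\alpha,\alpha+1}$ is a Baer matrix. By induction, each of them has a left inverse. If $a'$ and $c'$ are left inverses of $a$ and $c$, then
$$\begin{pmatrix}a'&-a'bc'\\0&c'\end{pmatrix}\quad\text{is a left inverse of}\quad\begin{pmatrix}a&b\\0&c\end{pmatrix}.$$
So any left inverse of $R^{(J_\alpha)}\to R^{(I_\alpha)}$ extends to a left inverse of $R^{(J_{\alpha+1})}\to R^{(I_{\alpha+1})}$. Taking unions at limit ordinals, we obtain a left inverse of $d_A$.
\end{proof}

Applying the theorem to syzygies, we see that torsion modules detect projective dimension.

\begin{corollary}\label{pd}
Under the hypothesis of Theorem~\ref{criterion}, a right module $M$ has projective dimension $\le m$ if and only if $\Ext_R^{m+1}(M,T)=0$ for every torsion right module $T$.
\end{corollary}

\section{Right and left Goldie rings}\label{s3}

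\emph{In this section, $R$ is a prime ring that is right and left Goldie and is not artinian.} Thus $Q$ is also the left ring of quotients of $R$. It is simple artinian, and it is injective as a left $R$-module. The following observation reduces the computation of $u$ to torsion modules.

\begin{itemize}
\item[(6)] Every finitely generated left module embeds in the direct sum of a finitely generated torsion module and a free module.

[Proof: Let $N=R^m/M$. Choose a decomposition $Q^m=QM\oplus V$ of left $Q$-modules, with projections $\pi$ and $\pi'$. The induced map $N\to\pi(R^m)/M\oplus\pi'(R^m)$ is injective, and the first summand is finitely generated and torsion. Right multiplication by a common right denominator of the entries of its generators embeds $\pi'(R^m)$ in $R^m$.]
\end{itemize}

Recall that $R$ is \emph{left bounded} if every essential left ideal contains a nonzero ideal.

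\begin{proposition}\label{bounded}
If $R$ is left bounded, then $u(N)=0$ for every finitely generated left module $N$, and every Baer right module is projective.
\end{proposition}

\begin{proof}
Let $N=\sum_{i=1}^mRx_i$ be torsion. Each $\ann(x_i)$ is an essential left ideal, so it contains a nonzero ideal. The intersection of these ideals is nonzero and annihilates $N$. Now apply (4), (6) and Theorem~\ref{criterion}.
\end{proof}

For commutative $R$, this is the theorem of \cite{ABH}. The next result allows rings that are not bounded.

\begin{theorem}\label{hnp}
Let $R$ be a hereditary noetherian prime ring that is not artinian. The following conditions are equivalent:

$(i)$ Every Baer right $R$-module is projective.

$(ii)$ Every Baer right $R$-module is flat.

$(iii)$ No simple left $R$-module is injective.

$(iv)$ $u(N)=0$ for every finitely generated left $R$-module $N$.
\end{theorem}

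\begin{proof}
$(i)\Rightarrow(ii)$ is trivial, and $(iv)\Rightarrow(i)$ is Theorem~\ref{criterion}. Since injective modules are divisible, $(ii)\Rightarrow(iii)$ follows from Proposition~\ref{flat}.

$(iii)\Rightarrow(iv)$ Finitely generated torsion modules over $R$ have finite length \cite[Chapter 5]{MR}. By (4) and (6), we may therefore assume that $N$ has finite length. Suppose that $u(N)$ contains a simple submodule $L$, and let $Y$ be a finitely generated module with $L\subseteq Y\subseteq E(L)$.

Put $X=Y/L$ and $X'=\Ext^1_R(X,R)$. As $X$ is finitely presented of projective dimension $\le1$, there is a natural isomorphism $\Ext^1_R(X,-)\cong X'\otimes_R-$. In particular $X'\otimes_RQ=0$, so $X'$ is a torsion right module. By (2), the map $\Ext^1_R(X,L)\to\Ext^1_R(X,N)$ is zero. Hence the inclusion $L\to N$ extends to $Y$. The extension is injective, because $L$ is essential in $Y$.

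Thus the finitely generated submodules of $E(L)$ have bounded length, and so $E(L)$ has finite length. It has a simple quotient, which is injective because $R$ is hereditary. This contradicts $(iii)$.
\end{proof}

A \emph{chain domain} is a domain whose right ideals, and whose left ideals, are linearly ordered by inclusion. Such a ring is local and is right and left Ore.

\begin{theorem}\label{chain}
Let $R$ be a chain domain that is not a division ring. Then all Baer $R$-modules are flat, and the following conditions are equivalent:

$(i)$ Every Baer right $R$-module is projective.

$(ii)$ Every Baer left $R$-module is projective.

$(iii)$ $R$ has no smallest nonzero ideal.
\end{theorem}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal. A divisible left module $N$ satisfies $\mathfrak mN=N$. So flatness follows from Nakayama's lemma and Proposition~\ref{flat}. By symmetry, it remains to compare $(i)$ and $(iii)$.

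$(iii)\Rightarrow(i)$ Given $0\ne r\in R$, there is a nonzero ideal not containing $r$. This ideal is contained in $Rr$. Thus $R$ is left bounded, and Proposition~\ref{bounded} applies.

$(i)\Rightarrow(iii)$ Suppose that there is a smallest nonzero ideal, and let $h\neq0$ be one of its elements. Then $h\in\mathfrak m$. We first show that
\begin{equation}\label{approx}
h\in sR+Rh^2\quad\text{for every }0\ne s\in R.
\end{equation}
We may assume that $h\notin sR$, so that $s=ha$ with $0\neq a\in\mathfrak m$. The ideal $Rh^2aR$ contains $h$, and it is the union of the chain of right ideals $ph^2aR$, $p\in R$. So $h=ph^2aq$ for some $p,q\in R$. Put $c=ph$ and $v=aq$. Then $c,v\in\mathfrak m$ and $h=chv$, whence $(1+c)hv=h(1+v)$. Therefore
$$h=(1+c)^{-1}h+(1+c)^{-1}ch=hv(1+v)^{-1}+(1+c)^{-1}ph^2.$$
Since $hv=sq$, this proves \eqref{approx}.

It follows from \eqref{approx} that $Th=Th^2$ for every torsion right module $T$. Let $B=\bigcup_{m\ge0}h^{-m}R\subseteq Q$. Then $\Ext^1_R(B,T)$ is $\varprojlim^1$ of the tower $T\leftarrow T\leftarrow\cdots$ whose maps are right multiplication by $h$. This tower satisfies the Mittag-Leffler condition, so $B$ is a Baer module. If $B$ were projective, it would be free, because $R$ is local, and hence cyclic, because $B\subseteq Q$. This is impossible, since $B$ is the union of a strictly ascending chain.
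\end{proof}

\begin{example}\label{nearly}
Dubrovin \cite{Du} constructed chain domains whose only ideals are $0$, $\mathfrak m$ and $R$, with $\mathfrak m\neq0$. See \cite{Pu} for their module theory, where relations like \eqref{approx} are familiar. Over such a ring, all Baer modules are flat, but some Baer module of rank one is not projective. So the conditions of Proposition~\ref{flat} do not imply projectivity, even for local Ore domains.
\end{example}

\section{Noetherian algebras over an uncountable field}\label{s4}

\emph{In this section, $k$ is an uncountable field, and $R$ is a prime noetherian $k$-algebra of countable dimension that is not artinian.} In particular, $R$ is infinite-dimensional. We say that $a\in R$ acts \emph{locally algebraically} on a left module $M$ if $k[a]x$ is finite-dimensional for every $x\in M$. The following lemma uses Amitsur's counting argument \cite{Am}.

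\begin{lemma}\label{amitsur}
If $N$ is a finitely generated left module, then every element of $R$ acts locally algebraically on $u(N)$.
\end{lemma}

\begin{proof}
Let $a\in R$ and $x\in u(N)$. The right annihilators of the elements $a-\lambda$, $\lambda\in k$, are independent right ideals, so all but finitely many of them are zero. By (1), $a-\lambda$ is regular for uncountably many $\lambda$. For each of these, write $x=(a-\lambda)y_\lambda$.

Since $N$ has countable dimension, there is a nontrivial relation $\sum_{\lambda\in F}c_\lambda y_\lambda=0$ with $F\subseteq k$ finite and $c_\lambda\in k$. Multiplying by $\prod_{\mu\in F}(a-\mu)$, we get $p(a)x=0$, where
$$p(t)=\sum_{\lambda\in F}c_\lambda\prod_{\mu\in F\setminus\{\lambda\}}(t-\mu).$$
This polynomial is nonzero, as one sees by evaluating it at a $\lambda$ with $c_\lambda\ne0$.
\end{proof}

\begin{proposition}\label{kurosh}
Suppose that every finitely generated left module on which all elements of $R$ act locally algebraically is finite-dimensional. Then $u^2(N)=0$ for every finitely generated left module $N$, and every Baer right module is projective.
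\end{proposition}

\begin{proof}
The module $u(N)$ is finitely generated, hence finite-dimensional by Lemma~\ref{amitsur}. As $R$ is infinite-dimensional, $u(N)$ has nonzero annihilator. Apply (4) and Theorem~\ref{criterion}.
\end{proof}

Call an algebra \emph{boundedly generated} if it contains elements $a_1,\dots,a_m$, not necessarily distinct, such that it is spanned by the monomials $a_1^{i_1}\cdots a_m^{i_m}$ with $i_1,\dots,i_m\ge0$. This condition is left-right symmetric, implies countable dimension, and passes to factor algebras.

\begin{theorem}\label{pbw}
If $R$ is boundedly generated, then every Baer right $R$-module is projective.
\end{theorem}

\begin{proof}
Suppose that all elements of $R$ act locally algebraically on $M$. For every $x\in M$, the spaces $k[a_m]x$, $k[a_{m-1}]k[a_m]x$, \dots, $k[a_1]\cdots k[a_m]x=Rx$ are successively finite-dimensional. So Proposition~\ref{kurosh} applies.
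\end{proof}

\begin{example}
Every algebra with a Poincar\'e--Birkhoff--Witt basis in finitely many elements is boundedly generated. Thus Theorem~\ref{pbw} applies, over $\mathbb C$, to the prime factor rings of quantized enveloping algebras of semisimple Lie algebras, of rational Cherednik algebras, and of all finitely iterated skew polynomial algebras $\mathbb C[x_1][x_2;\sigma_2,\delta_2]\cdots[x_m;\sigma_m,\delta_m]$ with $\mathbb C$-linear automorphisms $\sigma_i$ and $\sigma_i$-derivations $\delta_i$.
\end{example}

\section{Filtered algebras and crossed products}\label{s5}

\emph{In this section, $R$ is a prime noetherian ring that is not artinian, and $k$ is an arbitrary field.} The counting argument of Lemma~\ref{amitsur} is no longer available. We replace it by showing that finitely generated modules are close to being free over a suitable commutative subring.

\begin{proposition}\label{filtered}
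Suppose that $R$ is a $k$-algebra with an exhaustive filtration $R_0\subseteq R_1\subseteq\cdots$ by finite-dimensional subspaces, and that $\gr R$ is a finite module over a finitely generated graded subalgebra $C$ of its center. Then $u(N)=0$ for every finitely generated left module $N$.
\end{proposition}

\begin{proof}
Put $M=N\oplus R$, and filter it by $M_i=R_iM_0$, where $M_0$ is a finite-dimensional generating subspace. Then $\gr M$ is a finitely generated graded $C$-module of infinite dimension. By graded prime avoidance, there is a homogeneous $c\in C$ of positive degree lying outside all the associated primes of $\gr M$ that do not contain $C_{>0}$. The kernel of $c$ on $\gr M$ is finite-dimensional. So, for some $m$, the graded $k[c]$-module $(\gr M)_{\ge m}$ is torsion-free, and hence free.

Choose $a\in R$ with leading term $c$, and lift a homogeneous $k[c]$-basis of $(\gr M)_{\ge m}$ to $M$. The lifts freely generate a $k[a]$-submodule $F$, and $M=F\oplus M_{m-1}$ as vector spaces. Thus $M/F$ is finite-dimensional, and $f(a)M\subseteq F$ for some nonzero polynomial $f$.

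Let $g$ be any nonzero polynomial. The kernel of $g(a)$ on $M$ meets $F$ trivially, so it is finite-dimensional. In particular, the right annihilator of $g(a)$ in $R$ is a finite-dimensional right ideal. It must be zero, because nonzero right ideals of a prime ring are faithful and $R$ is infinite-dimensional. By (1), $g(a)$ is regular. Therefore
$$u(M)\subseteq\bigcap_{j\ge0}a^jf(a)M\subseteq\bigcap_{j\ge0}a^jF=0.\qedhere$$
\end{proof}

Next, let $R=C*H=\bigoplus_{h\in H}C\bar h$ be a crossed product of a commutative noetherian domain $C$ by a polycyclic-by-finite group $H$. The group $H$ acts on $C$, and the nonzero elements of $C$ are regular in $R$. The subring $C*H'$ is noetherian for every subgroup $H'$ \cite[Section~1.5]{MR}. For $0\ne\lambda\in C$, let $C_\lambda$ be the localization of $C$ obtained by inverting all the elements $h(\lambda)$, $h\in H$. The following lemma is essentially due to Hall \cite{Ha} and Roseblade \cite{Ro}. We include the proof.

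\begin{lemma}\label{hall}
For every finitely generated left $C*H$-module $N$, there is $0\ne\lambda\in C$ such that $C_\lambda\otimes_CN$ is a free $C_\lambda$-module.
\end{lemma}

\begin{proof}
For a fixed $\lambda$, the class of $C$-modules that become free over $C_\lambda$ is closed under twisting by elements of $H$ and under well-ordered extensions. It grows when $\lambda$ is replaced by a nonzero multiple. Choose a subnormal series $1=H_0\subseteq\dots\subseteq H_r=H$ with finite or infinite cyclic factors. We prove the assertion for finitely generated $C*H_i$-modules by induction on $i$.

The case $i=0$ is generic freeness for finitely generated $C$-modules. If $H_i/H_{i-1}$ is finite, then $N$ is finitely generated over $R'=C*H_{i-1}$, and the induction hypothesis applies. Otherwise, let $h$ generate $H_i$ modulo $H_{i-1}$, and put $t=\bar h$. Let $U$ be a finitely generated $R'$-submodule generating $N$. Put $U_{-1}=0$, $U_j=U+tU+\dots+t^jU$ and $N^+=\bigcup_jU_j$.

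Multiplication by $t$ induces semilinear surjections $U_j/U_{j-1}\to U_{j+1}/U_j$. As $U$ is noetherian, they are bijective for large $j$. Furthermore, $N=\bigcup_{j\ge0}t^{-j}N^+$, and each $t^{-j-1}N^+/t^{-j}N^+$ is a twist of $N^+/tN^+$, which is a quotient of $U$. So $N$ is a well-ordered extension of twists of finitely many finitely generated $R'$-modules. Apply the induction hypothesis to these modules, and take the product of the resulting elements $\lambda$.
\end{proof}

\begin{proposition}\label{crossed}
Let $R=C*H$ be as above. Suppose that $C$ has finite Krull dimension $d$, and that $H$ has infinitely many orbits on the set of height one primes of $C$. Then $u^{d+1}(N)=0$ for every finitely generated left $R$-module $N$.
\end{proposition}

\begin{proof}
Put $N_{-1}=0$ and, for $0\le i\le d$, let $N_i$ be the set of all $x\in N$ such that the $C$-module $Cx$ has dimension $\le i$. These are $R$-submodules, and $N_d=N$. By (3), it suffices to prove that $u(M)=0$ for each $M=N_i/N_{i-1}$. The $R$-module $M$ is finitely generated, and every associated prime $P$ of the $C$-module $M$ satisfies $\dim C/P=i$.

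Suppose first that $i=d$, so that $M$ is torsion-free over $C$. By Lemma~\ref{hall}, $M$ embeds in a free $C_\lambda$-module for some $\lambda\neq0$. Only finitely many height one primes contain $\lambda$. By hypothesis, some height one prime $P$ is conjugate to none of them, and then $PC_\lambda\ne C_\lambda$. For $0\ne c\in P$, Krull's intersection theorem gives $\bigcap_jc^jC_\lambda=0$. Hence $u(M)\subseteq\bigcap_jc^jM=0$.

Now let $i<d$. Write $M=\sum_h\bar hU$, with $U$ a finitely generated $C$-submodule. Put $\mathfrak a=\ann_CU$, so that $\dim C/\mathfrak a\le i$, and choose $e\geq1$ with $(\sqrt{\mathfrak a})^e\subseteq\mathfrak a$. Let $P$ be an associated prime of $M$; it is nonzero. If $P$ does not contain $h(\mathfrak a)$, then $(\bar hU)_P=0$. If it does, it is minimal over $h(\mathfrak a)$, and so $P^eC_P\subseteq h(\mathfrak a)C_P$. In both cases $P^e$ annihilates $(\bar hU)_P$. Thus $P^eM_P=0$.

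Given $0\ne x\in M$, choose an associated prime $P$ of $Cx$ and an element $0\ne s\in P^e$. The image of $x$ in $M_P$ is nonzero, while that of $sM$ is zero. Therefore $x\notin sM$.
\end{proof}

\begin{lemma}\label{orbits}
Let a group $H$ act by ring automorphisms on $C=k[x_1^{\pm1},\dots,x_r^{\pm1}]$, where $r\ge1$. Suppose that $x_1$ lies in a finitely generated $H$-stable subgroup $\Gamma$ of the group of units of $C$. Then $H$ has infinitely many orbits on the height one primes of $C$.
\end{lemma}

\begin{proof}
For a prime $P$, the image of $\Gamma$ in $C/P$ is a finitely generated abelian group. Let $w(P)$ be the order of its torsion subgroup. The function $w$ is constant on orbits. Let $\ell$ be a prime number different from the characteristic of $k$, and let $P$ be generated by an irreducible factor of $(x_1^\ell-1)/(x_1-1)$. Then $x_1$ has order $\ell$ modulo $P$, so $\ell$ divides $w(P)$. Hence $w$ is unbounded on the height one primes.
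\end{proof}

We can now collect our results.

\begin{theorem}\label{main}
Let $R$ be a prime ring of one of the following kinds:

$(i)$ A boundedly generated noetherian algebra over an uncountable field.

$(ii)$ An algebra over any field with a filtration as in Proposition~\ref{filtered}, for example a Weyl algebra or a prime factor ring of the enveloping algebra of a finite-dimensional Lie algebra.

$(iii)$ The group ring of a polycyclic-by-finite group over a field or over $\mathbb Z$, or a quantum torus over a field.

$(iv)$ A ring satisfying a polynomial identity.

Then every Baer right or left $R$-module is projective. More generally, an $R$-module $M$ has projective dimension $\le m$ if and only if $\Ext^{m+1}_R(M,T)=0$ for all torsion modules $T$.
\end{theorem}

\begin{proof}
The hypotheses are left-right symmetric, so we consider only right modules. We may assume that $R$ is not artinian. By Corollary~\ref{pd}, it is enough to bound the Ulm length of finitely generated left modules.

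$(i)$ The bound $2$ was obtained in Proposition~\ref{kurosh} and the proof of Theorem~\ref{pbw}.

$(ii)$ The ring $R$ is noetherian because $\gr R$ is, and Proposition~\ref{filtered} gives the bound $1$.

$(iii)$ These rings are noetherian, and we apply Proposition~\ref{crossed}. For $\mathbb ZG$, take $C=\mathbb Z$ and $H=G$. For $kG$, the group $G$ is infinite, so it has a nontrivial free abelian normal subgroup $A$ of finite rank. Then $kG=kA*(G/A)$, and Lemma~\ref{orbits} applies with $\Gamma=A$. A quantum torus with generators $x_1^{\pm1},\dots,x_r^{\pm1}$ and relations $x_ix_j=q_{ij}x_jx_i$ is a crossed product $k[x_1^{\pm1}]*\mathbb Z^{r-1}$. Here Lemma~\ref{orbits} applies with $\Gamma$ generated by $x_1$ and the scalars $q_{1j}$.

$(iv)$ By Posner's theorem, $R$ is right and left Goldie and $Q$ is obtained by inverting the nonzero central elements \cite[Section~13.6]{MR}. So every essential left ideal contains a nonzero central element, and Proposition~\ref{bounded} gives the bound $1$.
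\end{proof}

\begin{remark}\label{open}
Let $R$ be an arbitrary prime noetherian ring that is not artinian. By Proposition~\ref{flat}, all Baer right modules are flat if and only if no simple left module is divisible. We do not know whether they are then all projective. This is true when $R$ is hereditary, by Theorem~\ref{hnp}, and Example~\ref{nearly} shows that it can fail for Ore domains that are not noetherian.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Am} S.~A. Amitsur, \emph{Algebras over infinite fields}, Proc. Amer. Math. Soc. \textbf{7} (1956), 35--48.

\bibitem{ABH} L. Angeleri H\"ugel, S. Bazzoni and D. Herbera, \emph{A solution to the Baer splitting problem}, Trans. Amer. Math. Soc. \textbf{360} (2008), 2409--2421.

\bibitem{AH} L. Angeleri H\"ugel and D. Herbera, \emph{Mittag-Leffler conditions on modules}, Indiana Univ. Math. J. \textbf{57} (2008), 2459--2517.

\bibitem{AHT} L. Angeleri H\"ugel, D. Herbera and J. Trlifaj, \emph{Baer and Mittag-Leffler modules over tame hereditary algebras}, Math. Z. \textbf{265} (2010), 1--19.

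\bibitem{Baer} R. Baer, \emph{The subgroup of the elements of finite order of an abelian group}, Ann. of Math. \textbf{37} (1936), 766--781.

\bibitem{BH} S. Bazzoni and D. Herbera, \emph{One dimensional tilting modules are of finite type}, Algebr. Represent. Theory \textbf{11} (2008), 43--61.

\bibitem{Co} J.~H. Cozzens, \emph{Homological properties of the ring of differential polynomials}, Bull. Amer. Math. Soc. \textbf{76} (1970), 75--79.

\bibitem{Du} N.~I. Dubrovin, \emph{Chain domains}, Moscow Univ. Math. Bull. \textbf{35} (1980), no.~2, 56--60.

\bibitem{EF} P.~C. Eklof and L. Fuchs, \emph{Baer modules over valuation domains}, Ann. Mat. Pura Appl. \textbf{150} (1988), 363--373.

\bibitem{EFS} P.~C. Eklof, L. Fuchs and S. Shelah, \emph{Baer modules over domains}, Trans. Amer. Math. Soc. \textbf{322} (1990), 547--560.

\bibitem{EM} P.~C. Eklof and A.~H. Mekler, \emph{Almost Free Modules}, revised ed., North-Holland, Amsterdam, 2002.

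\bibitem{GT} R. G\"obel and J. Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules}, 2nd ed., De Gruyter, Berlin, 2012.

\bibitem{GW} K.~R. Goodearl and R.~B. Warfield, Jr., \emph{An Introduction to Noncommutative Noetherian Rings}, 2nd ed., Cambridge Univ. Press, Cambridge, 2004.

\bibitem{Gr} P. Griffith, \emph{A solution to the splitting mixed group problem of Baer}, Trans. Amer. Math. Soc. \textbf{139} (1969), 261--269.

\bibitem{Ha} P. Hall, \emph{On the finiteness of certain soluble groups}, Proc. London Math. Soc. (3) \textbf{9} (1959), 595--622.

\bibitem{Ka} I. Kaplansky, \emph{The splitting of modules over integral domains}, Arch. Math. \textbf{13} (1962), 341--343.

\bibitem{MR} J.~C. McConnell and J.~C. Robson, \emph{Noncommutative Noetherian Rings}, Graduate Studies in Mathematics 30, Amer. Math. Soc., Providence, 2001.

\bibitem{Pu} G. Puninski, \emph{Some model theory over a nearly simple uniserial domain and decompositions of serial modules}, J. Pure Appl. Algebra \textbf{163} (2001), 319--337.

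\bibitem{Ro} J.~E. Roseblade, \emph{Group rings of polycyclic groups}, J. Pure Appl. Algebra \textbf{3} (1973), 307--328.

\bibitem{Sh} S. Shelah, \emph{A compactness theorem for singular cardinals, free algebras, Whitehead problem and transversals}, Israel J. Math. \textbf{21} (1975), 319--349.

\bibitem{ZD} X. Zhang and G. Dai, \emph{Baer splitting beyond $\tau_q$-semisimplicity}, preprint, 2026, arXiv:2609.14338.

\bibitem{ZK} X. Zhang and H. Kim, \emph{Characterizing Baer modules over $\tau_q$-semisimple rings: an extension of Baer's problem}, preprint, 2023, arXiv:2307.11367.

\end{thebibliography}
\end{document}
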